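# A critical amplitude for spectral walls of Feshbach resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that BPS kinks with excited Feshbach resonances follow a damped motion on moduli space, in two-field models whose fluctuation channels are weakly coupled. This is a limit theorem for the full nonlinear field equations, and it remains valid through spectral walls. It shows that the vanishing of the decay constant at a wall does not suffice for the wall to survive. There is a positive critical amplitude. Above it, a suitably tuned soliton comes to rest on the wall with the resonance still excited. Below it, no velocity achieves this, and the critical trajectories stop short of the wall. We bound the critical amplitude from both sides, compute it for solitons starting near the wall, and verify all hypotheses in an explicit polynomial model.

## I. Introduction

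BPS solitons come in families of equal energy, and their slow motion follows geodesics on the corresponding moduli space [1]. For unexcited vortices and monopoles this was proved by Stuart [2].

An excited normal mode changes the motion [3]. In the adiabatic collective coordinate model it generates a potential equal to its action times its frequency [4], as in the theory of stiffly constrained mechanical systems [5]. Where the frequency reaches the mass threshold, a soliton with a critical velocity stalls. This *spectral wall* was discovered in kink-impurity scattering [6]. It has since been seen for multifield kinks [7] and vortices [8], and has been related to oscillons [9]. The evidence is numerical or formal. Indeed, the usual collective coordinate Lagrangian is singular at the wall [6].

Monopoles [10] and some vortices [11] carry Feshbach resonances instead of normal modes. These are bound in one channel and leak through another. García Martín-Caro, Queiruga and Wereszczynski [12] simulated two-field BPS kinks with such resonances excited. They observed a mode-generated force and spectral walls, and they attributed the survival of the walls to the vanishing of the decay constant there. For one mode they observed instead that the solitons stop at a position depending on the initial data. They gave no equation of motion for the excited solitons and no criterion separating the two outcomes.

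Our aim is to supply both. For weak channel coupling we prove that the nonlinear field equations reduce to

$$
\ddot s=-\sum_n J_n\,\omega_n'(s),\qquad \dot J_n=-2\Gamma_n(s)\,J_n . \tag{1}
$$

Here $s$ is arc length on the relative moduli space, and $J_n$, $\omega_n$, $\Gamma_n$ are the action, frequency and decay constant of the $n$-th mode. We then prove that the wall exists above a positive critical amplitude and is replaced by dissipative stopping below it. To our knowledge, this is also the first proof of a spectral wall in a field theory.

Golden rule decay under a prescribed slow driving is known for linear quantum systems [13, 14], and related adiabatic theorems are in [15]. We use the scaling of [13, 14] and a compactness argument in the spirit of [5]. The additional difficulties are that the mode drives its own background, that the radiation interacts nonlinearly, and that the mode can disappear.

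Section II defines the models. Section III treats the spectral data near a wall. We derive (1) in Section IV, find the critical amplitude in Section V, and discuss the scope of the results in Section VI.

## II. The model

We take two real fields $\Phi=(\phi,\chi)$ in 1+1 dimensions, with

$$
\mathscr L=\tfrac12\,\partial_\mu\Phi\cdot\partial^\mu\Phi-V_g(\Phi),\qquad V_g=\tfrac12|\nabla W_g|^2 .
$$

For small $g>0$, let $\Phi_g(x;q)$, $q=(a,s)$, be a family of solutions of $\Phi_x=\nabla W_g$ joining two given vacua. The zero modes are $Z_i=\partial\Phi_g/\partial q^i$. The fluctuation operator $L=-\partial_x^2+D^2V_g(\Phi_g)$ is nonnegative, and $LZ_i=0$. We write $\langle\cdot,\cdot\rangle$ for the bilinear $L^2$ pairing.

*Weak channel coupling* means the following, with all bounds locally uniform in $q$.

**(M1)** The fluctuation operator is

$$
L=\begin{pmatrix}H_1&gC\\ gC&H_2\end{pmatrix},\qquad H_j=-\partial_x^2+m_j^2+U_j .
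$$

The quantities $m_j,U_j,C,Z_i$ are smooth up to $g=0$, where $m_1>m_2>0$. The functions $U_j,C,Z_i$ and all their derivatives decay in $x$ at a fixed exponential rate.

**(M2)** $D^3V_g$ and $D^4V_g$ are bounded uniformly in $g$ within unit distance of the values of $\Phi_g$.

**(M3)** At $g=0$, the zero modes $Z_a,Z_s$ are orthonormal, and $L$ depends on $a$ at most through a translation of $x$.

These conditions hold when a light kink interacts with a heavy one. Take $0<\mu<1$ and

$$
W_g=\phi-\frac{\phi^3}{3}+\phi\,\sigma(g\chi)+\mu\Big(\frac{\chi}{g}-\frac{g\chi^3}{3}\Big),\qquad \sigma(\psi)=-\alpha\,\psi(1-\psi^2)^3 . \tag{2}
$$

In terms of $\psi=g\chi$, the Bogomolny equations are

$$
\phi_x=1-\phi^2+\sigma(\psi),\qquad \psi_x=\mu(1-\psi^2)+g^2\phi\,\sigma'(\psi).
$$

At $g=0$ we have $\psi=\tanh\mu x$, and the heavy kink acts as a BPS impurity of the kind used in [6] (compare also [7]).

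The points $(-1,-1)$ and $(1,1)$ are a hyperbolic source and sink. For small $\alpha,g$ and bounded $y$, the orbit through $(\phi,\psi)(0)=(-\tanh y,0)$ therefore joins them. It depends smoothly on $(y,\alpha,g^2)$, with exponentially decaying derivatives. Put

$$
\Phi_g=\big(\phi(x-gb),\ \psi(x-gb)/g\big).
$$

Since $\partial_y\psi=O(g^2)$, the zero modes are smooth at $g=0$, where they equal $(0,-\psi_x)$ and $(\partial_y\phi,0)$. Replacing $b,y$ by arc lengths $a,s$ gives (M3).

The potential is $\mu^2(1-\psi^2)^2/2g^2$ plus a polynomial in $(\phi,\psi,g^2)$. Since $\partial_\chi=g\,\partial_\psi$, conditions (M1) and (M2) follow, with $m_1=2$ and $m_2=2\mu$. At $g=0$,

$$
\begin{gathered}
H_1=(-\partial_x+2\phi)(\partial_x+2\phi),\qquad H_2=-\partial_x^2+\mu^2(6\psi^2-2),\\
C=(\partial_x-2\phi-2\mu\psi)\,\sigma'(\psi).
\end{gathered} \tag{3}
$$

The choice $\sigma=\alpha(1-\psi^2)$, $\alpha>0$, also qualifies. Its two vacua have the same mass matrix, which a constant field rotation by an angle $O(g)$ diagonalizes. Up to a rescaling, it is the superpotential of Bazeia et al. [16], used in [12], with a self-interaction of $\chi$ added.

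## III. Spectral flow and decay constant at a wall

In this section $g=0$. A *mode* is a real normalized eigenfunction $e_n$ of $H_1$ or $H_2$ with eigenvalue $\omega_n^2>0$. A mode of $H_1$ with $\omega_n>m_2$ is a *Feshbach mode*, and for it we set

$$
\Gamma_n=\frac{1}{2\omega_n}\operatorname{Im}\big\langle Ce_n,(H_2-\omega_n^2-i0)^{-1}Ce_n\big\rangle\ \ge 0 . \tag{4}
$$

For all other modes $\Gamma_n=0$. The physical decay constant will be $g^2\Gamma_n$. A *wall* is a value of $s$ at which the number of modes in a channel is not locally constant.

Let $s_w$ be a wall of $H_1$, and write $\omega^2=m_1^2-\kappa^2$. The Jost solutions $f_\pm\sim e^{\mp\kappa x}$, $x\to\pm\infty$, and their Wronskian $D=f_+\partial_xf_--f_-\partial_xf_+$ are smooth near $(\kappa,s)=(0,s_w)$. At this point $D$ vanishes, so there is a bounded threshold solution $f$, with limits $c_\pm\neq0$ at $\pm\infty$. Using $\partial_\kappa f_\pm\sim\mp x$ and Green's identity, we obtain the standard relations

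$$
\partial_\kappa D=\frac{c_+^2+c_-^2}{c_+c_-},\qquad \partial_sD=\frac1{c_+c_-}\int f^2\,\partial_sU_1\,dx .
$$

The zero of $D$ is therefore a smooth function $\kappa(s)$, with

$$
\kappa'(s_w)=-\frac{\int f^2\,\partial_sU_1\,dx}{c_+^2+c_-^2}. \tag{5}
$$

The mode exists where $\kappa>0$. We call the wall *regular* if $\kappa'(s_w)\ne0$ and $\langle Cf,X\rangle\neq0$ for some solution of $H_2X=m_1^2X$. The second condition says that the imaginary part in (4), evaluated on $f$, is positive.

Continue $f$ and $c_\pm$ along $\kappa(s)$, so that $f\sim c_\pm e^{-\kappa|x|}$. Subtracting these tails shows that $\kappa\|f\|^2$ is smooth up to the wall, where it equals $(c_+^2+c_-^2)/2$. Hence $\Gamma/\kappa$ is smooth. Also $\omega'=-\kappa\kappa'/\omega$. Orient $s$ so that the mode exists for $d=s_w-s>0$. Near a regular wall we then have

$$
\omega'=k_1d,\qquad 2\Gamma=k_2d,\qquad k_1(s_w)=\kappa'(s_w)^2/m_1, \tag{6}
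$$

with $k_1,k_2$ smooth and positive.

This confirms the spreading argument of [12] for $\Gamma\to0$. It also shows that *the force vanishes to the same order as the damping*. The ratio

$$
R=\frac{\omega'}{2\Gamma}
$$

has a finite positive limit, so the damping cannot be neglected against the force at the wall.

We shall need a nonresonance condition.

**(N)** The frequencies of the modes are pairwise distinct, differ from $m_2$, and satisfy $\omega_i+\omega_j\ne\omega_k$ for all $i,j,k$.

**Proposition.** *In model (2), fix $\mu<1$ close to $1$ and then $\alpha>0$ small. There is a regular wall at $y=O(\alpha)$, and (N) holds near it.*

*Proof.* By (3), $H_1$ has the same function $\kappa$ as its partner $-\partial_x^2+2+2\phi^2+2\sigma$. At $\alpha=0$ the partner has the threshold solution $\theta=\tanh(x-y)$ for every $y$.

To first order in $\alpha$, $\phi=\theta+\delta\phi$ with $\delta\phi_x+2\theta\,\delta\phi=\sigma$. Multiplying by $1+\theta^2$ and integrating gives $\int4\theta^3\delta\phi=\int(1+\theta^2)\sigma$. Formula (5), with $\alpha$ as the parameter, now yields

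$$
\kappa=-\frac12\int(1+3\theta^2)\,\sigma\,dx+O(\alpha^2)=\frac32\int\frac{\sigma(\tanh\mu x)}{\cosh^2(x-y)}\,dx+O(\alpha^2),
$$

because $\sigma$ is odd. The last integral vanishes at $y=0$, and its $y$-derivative there is negative. Since $\kappa/\alpha$ is smooth, $\kappa$ has a simple zero at $y=O(\alpha)$.

As $\alpha\to0$, the threshold solution of $H_1$ tends to $f=3\theta^2-1$, where now $\theta=\tanh x$. Let $X$ solve $H_2X=4X$ with $X(0)=0$ and $X_x(0)=-4$. It grows at most linearly, uniformly as $\mu\uparrow1$. By dominated convergence it suffices to evaluate $\langle Cf,X\rangle/\alpha$ at $\alpha=0$, $\mu=1$.

There $X=xf-3\theta$, and

$$
(\partial_x+2\theta)f=4\theta,\qquad (\partial_x+2\theta)X=4(x\theta-1).
$$

Using $C$ from (3) and integrating by parts,

$$
\frac{\langle Cf,X\rangle}{\alpha}\to\int_{-1}^1(1-\theta^2)(1-7\theta^2)\big[4-24\theta^2+8\theta(3\theta^2-1)\operatorname{artanh}\theta\big]d\theta=\frac{32}{3}-\frac{256}{45}=\frac{224}{45}.
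$$

The wall is thus regular. As $\alpha\to0$, the frequencies tend to $\sqrt3\mu$, $\sqrt3$ and $2$, while $m_2=2\mu$. This gives (N). ∎

## IV. Damped motion on moduli space

The lifetime of a resonance is of order $g^{-2}$. Inertia, force and damping compete when velocities and amplitudes are of order $g^2$. We therefore set

$$
\varepsilon=g^2,\qquad\tau=\varepsilon t,
$$

and let a dot denote $d/d\tau$. The initial data are

$$
\Phi(0)=\Phi_g(q_0)+\varepsilon u_0+o(\varepsilon),\qquad \Phi_t(0)=\varepsilon\,(v^iZ_i+u_1)+o(\varepsilon), \tag{7}
$$

with errors measured in $H^1\times L^2$. The pair $(u_0,u_1)\in H^1\times L^2$ is orthogonal to the zero modes at $g=0$ and otherwise arbitrary. It may contain several modes as well as radiation.

Near the BPS family, the implicit function theorem defines $q(\tau)$ and $u$ by

$$
\Phi=\Phi_g(q)+\varepsilon u,\qquad\langle u,Z_i\rangle=0 .
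$$

We continue $e_n,\omega_n$ to eigenpairs of $H_j$ at $(q,g)$, regard $e_n$ as a two-component field, and put

$$
z_n=\langle u_t,e_n\rangle-i\omega_n\langle u,e_n\rangle,\qquad J^g_n=\frac{|z_n|^2}{2\omega_n}.
$$

An oscillation $u=Ae_n\cos\omega_nt$ has action $\omega_nA^2/2$.

A $C^1$ path $s(\tau)$ is *admissible* if:

- (N) holds along it;
- the number of modes in each channel never increases;
- it starts off the walls, and any wall it meets is isolated and is met with $\dot s\ne0$.

When a mode disappears, we drop it from (1) and keep $s,\dot s$ continuous.

**Theorem 1.** *Assume (M1)–(M3). Let $q_*=(a,s)$ and $J_n$ solve (1) and $\ddot a=0$ on $[0,T]$, with $q_*(0)=q_0$, $\dot q_*(0)=v$ and $J_n(0)=\lim J_n^g(0)$. Suppose this path is admissible. Then, as $g\to0$, the solution of the field equations with data (7) satisfies*

$$
\sup_{t\le T/\varepsilon}\|u\|_{H^1}=O(1),\qquad q\to q_*\ \text{ in }C^1[0,T],
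$$

*and $J_n^g(\tau)\to J_n(\tau)$ at every $\tau$ at which the $n$-th mode exists.*

*Proof.* We obtain the decay law by pairing $u$ with an approximate solution that radiates backwards in time. This avoids any long-time decay estimate for $u$ itself.

**Step 1: a priori bounds.** Fix a compact neighbourhood $\mathcal K$ of the path $q_*$. We work until $q$ leaves $\mathcal K$ or $\tau=T$, and call this time $T_g$.

At $g=0$, $L$ is a direct sum of two nonnegative scalar operators. Zero is thus an isolated eigenvalue whose eigenspace is spanned by $Z_a,Z_s$. By continuity, $\langle u,Lu\rangle\ge c\|u\|_{H^1}^2$ for $u\perp Z_i$ and small $g$, with $c>0$.

Put $\pi=\Phi_t/\varepsilon$. The conserved energy above the BPS value is

$$
\tfrac12\varepsilon^2\big[\|\pi\|^2+\langle u,Lu\rangle+O(\varepsilon\|u\|_{H^1}^3)\big].
$$

A continuity argument gives $\|\pi\|+\|u\|_{H^1}=O(1)$, so the solution and its decomposition persist.

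The field equation reads

$$
u_t=\pi-Z_j\dot q^j,\qquad \pi_t=-Lu-\varepsilon N,\qquad N=\tfrac12D^3V_g(\Phi_g)[u,u]+O(\varepsilon|u|^3).
$$

Let $P_i=\langle\pi,Z_i\rangle$. Differentiating the orthogonality condition, and then $P_i$, we find

$$
P_i=\big(\langle Z_i,Z_j\rangle-\varepsilon\langle u,\partial_jZ_i\rangle\big)\dot q^j,\qquad
\dot P_i=-\langle N,Z_i\rangle+\langle\pi,\partial_jZ_i\rangle\dot q^j . \tag{8}
$$

Thus $\dot q$, $\|u_t\|$ and $\dot P$ are bounded. Differentiating the first relation shows that $\ddot q$ is bounded too. Consequently

$$
u_{tt}+Lu=-\varepsilon F,\qquad F=N+Z_j\ddot q^j+\partial_kZ_j\,\dot q^j\dot q^k, \tag{9}
$$

with $F$ bounded in $L^1\cap L^2$.

In the second relation of (8), $\langle N,Z_i\rangle=\frac12\langle u,(\partial_iL)u\rangle+O(\varepsilon)$. Insert $\pi=u_t+Z_k\dot q^k$ in the remaining term. The part containing $u_t$ is the $\tau$-derivative of $\varepsilon\langle u,\partial_jZ_i\rangle\dot q^j$, up to $O(\varepsilon)$. The other part is $\frac12\partial_i\langle Z_j,Z_k\rangle\dot q^j\dot q^k$, which is $O(g)$ by (M3). Therefore

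$$
\dot q^i(\tau_1)=v^i-\frac12\int_0^{\tau_1}\langle u,(\partial_iL)u\rangle\,d\tau+o(1). \tag{10}
$$

By the Arzelà–Ascoli theorem, any sequence $g\to0$ has a subsequence along which $T_g\to\bar T>0$ and $q\to\bar q$ in $C^1_{\rm loc}[0,\bar T)$. In Steps 2–4 we assume that $\bar q$ is admissible on $[0,\tau_1]$, with $\tau_1<\bar T$.

**Step 2: averaging.** Let $e_n$ be a mode that exists throughout $[0,\tau_1]$. Let $\beta(t)$ be bounded, with $\beta_t=i\omega_n\beta+O(\varepsilon)$. Let $G(\tau)\perp e_n$ be bounded and Lipschitz in $\tau$ in an exponentially weighted $L^2$ space, uniformly in $g$. We claim that

$$
\int_0^{\tau_1}\beta\,\big[\langle F,e_n\rangle+\langle u,G\rangle\big]\,d\tau\to0. \tag{11}
$$

We also claim that, if the actions of all existing modes converge pointwise to limits $\bar J_k$, then

$$
\frac12\int_0^{\tau_1}\langle u,(\partial_iL)u\rangle\,d\tau\to\int_0^{\tau_1}\sum_k\bar J_k\,\partial_i\omega_k(\bar q)\,d\tau . \tag{12}
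$$

Fix $\tau$ and consider the window $t_0\le t\le t_0+\ell$, where $t_0=\tau/\varepsilon$ and $\ell$ is fixed. Let $L_0$ be the operator at $g=0$, $q=\bar q(\tau)$. By (9), $u_{tt}+L_0u=o(1)$ in $L^2$ on the window. The components of $u,u_t$ in $\ker L_0$ are also $o(1)$. Duhamel's formula gives, in $H^1$,

$$
u=-\sum_k\omega_k^{-1}\operatorname{Im}\big[z_k(t_0)e^{-i\omega_k(t-t_0)}\big]e_k+\operatorname{Re}\big[e^{-i(t-t_0)\sqrt{L_0}}\,w\big]+o(1),
$$

where $w$ is bounded in $H^1$ and lies in the continuous subspace of $L_0$.

For $\delta>0$ the operator $e^{-\delta|x|}(\sqrt{L_0}+i)^{-1}$ is compact. The RAGE theorem [17] then states that, for all such $w$,

$$
\frac1\ell\int_0^\ell\big\|e^{-\delta|x|}e^{-it\sqrt{L_0}}w\big\|^2dt\le\eta(\ell)\,\|w\|_{H^1}^2,\qquad\eta(\ell)\to0\quad(\ell\to\infty).
$$

This holds on a wall as well. All coefficients in (11) and (12) are exponentially localized. Hence $w$ drops out of the window averages when first $g\to0$ and then $\ell\to\infty$.

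What remains are finite trigonometric sums. In (11):

- The term $\langle Z_j,e_n\rangle\ddot q^j$ is $O(g)$.
- The term quadratic in $\dot q$ oscillates with frequency $\omega_n$.
- The term $N$ produces the frequencies $\omega_n\pm\omega_j\pm\omega_k$.
- The term $G$ produces $\omega_n\pm\omega_k$ with $k\neq n$, since $G\perp e_n$.

None of these frequencies is zero, by (N), so the averages vanish. In (12) only the diagonal terms survive. They give

$$
\frac12\sum_k\frac{|z_k|^2}{2\omega_k^2}\,\partial_i\omega_k^2=\sum_kJ_k^g\,\partial_i\omega_k .
$$

Finally, replacing a bounded integrand by its window average changes its $\tau$-integral by $O(\varepsilon\ell)$. Fatou's lemma and dominated convergence in $\tau$, applied to the absolute errors, prove (11) and (12). No uniformity of $\eta$ in $\tau$ is needed.

**Step 3: a wave radiated backwards in time.** Take a mode that exists at $\tau_1$. By admissibility it exists on all of $[0,\tau_1]$. We drop its index and set $t_1=\tau_1/\varepsilon$. Write the operator of the *other* channel as $H=B^2+U$, with $B=(-\partial_x^2+m^2)^{1/2}$. At $(q(\tau),g)$ define

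$$
Y=-(H-\omega^2-i0)^{-1}Ce,\qquad\Sigma=-\langle Ce,Y\rangle,\qquad S=-Ce-UY .
$$

By (N), $\omega^2$ is neither an eigenvalue nor the threshold of $H$. The Jost representation of the resolvent shows that $Y$ is bounded and that $S$ is a Schwartz function depending smoothly on $(q,g)$. Moreover $Y=(B^2-\omega^2-i0)^{-1}S$.

Let

$$
\beta_t=(i\omega+\varepsilon\lambda)\beta,\qquad\beta(t_1)=1,\qquad\lambda=\frac{\Sigma}{2i\omega}-\frac{\dot\omega}{2\omega}. \tag{13}
$$

If the other channel is open, choose an even function $\zeta(k)\in C_c^\infty(\mathbb R\setminus\{0\})$ that equals $1$ near all momenta with $k^2+m^2=\omega(\tau)^2$, $\tau\le\tau_1$. If it is closed, take $\zeta=0$. Regarding $\zeta$ as a Fourier multiplier, put

$$
\xi(t)=\beta\,\frac{1-\zeta}{B^2-\omega^2}\,S+\int_t^{t_1}\zeta\,\frac{\sin[(t'-t)B]}{B}\,(\beta S)(t')\,dt' . \tag{14}
$$

Write $\langle x\rangle=(1+x^2)^{1/2}$. We claim the following bounds, with constants independent of $g$:

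$$
\|\xi_{tt}+B^2\xi-\beta S\|\lesssim\varepsilon, \tag{15}
$$

$$
|\xi-\beta Y|\lesssim\langle x\rangle^4\big(\varepsilon+\langle t_1-t\rangle^{-3}\big),\qquad|\xi|+|\xi_t|\lesssim\langle x\rangle^4, \tag{16}
$$

$$
\|\xi\|+\|\xi_t\|\lesssim1+\sqrt{t_1-t}, \tag{17}
$$

$$
\varepsilon\int_0^{t_1}\|g\xi\|_\infty\,dt\to0 . \tag{18}
$$

The integral in (14) solves $(\partial_t^2+B^2)(\cdot)=\zeta\beta S$ exactly. The first term is $\beta$ times a slowly varying Schwartz function. This gives (15).

The group velocity does not vanish on the support of $\zeta$. Four integrations by parts in $k$ therefore give, for $j=0,1$,

$$
\big|\zeta B^{-j}e^{\pm i\rho B}h\big|(x)\lesssim\langle x\rangle^4\langle\rho\rangle^{-4}\,\|\langle x\rangle^4h\|_{L^1}. \tag{19}
$$

In the norm on the right,

$$
(\beta S)(t+\rho)=e^{i\omega\rho}(\beta S)(t)+O(\varepsilon\rho+\varepsilon\rho^2).
$$

Making this replacement in (14) costs $O(\varepsilon\langle x\rangle^4)$. Extending the integral to infinity costs $O(\langle x\rangle^4\langle t_1-t\rangle^{-3})$. The resulting integral is $\beta\zeta(B^2-\omega^2-i0)^{-1}S$. This proves the first bound in (16), and the second follows directly from (19).

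For any time interval $I\subset[0,t_1]$, expanding the square and using (19) gives

$$
\Big\|\int_I\zeta\,e^{\pm it'B}(\beta S)(t')\,dt'\Big\|^2\lesssim\int_I\int_I\langle t'-t''\rangle^{-4}dt'dt''\lesssim|I|. \tag{20}
$$

This proves (17).

For (18), cut $[0,t_1]$ into intervals of length $\ell\sim\varepsilon^{-1/2}$. On each one, split the integral in (14) at the right endpoint. By (20), the near part has $L^2$ norm $O(\ell^{1/2})$. Its momenta are bounded, so its sup norm is of the same order. The far part consists of free waves $e^{\pm itB}h_\pm$ with $\|h_\pm\|=O(\varepsilon^{-1/2})$.

For momenta in a fixed compact set, the $|t|^{-1/2}$ dispersive bound implies the Strichartz estimate $\|e^{itB}h\|_{L^4_tL^\infty_x}\lesssim\|h\|$ [18]. The mean of $\|g\xi\|_\infty$ over each interval is thus $O(g\ell^{1/2}+\ell^{-1/4})$, which tends to zero.

**Step 4: the decay law.** Let $\Theta=\beta e+g\xi$, with $\xi$ placed in the other channel. By (13), the component of $(\partial_t^2+L)\Theta$ in the channel of the mode is

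$$
\varepsilon\beta G+\varepsilon C(\xi-\beta Y)+O(\varepsilon^2),\qquad G=\Sigma e+2i\omega\dot e+CY .
$$

The other component is

$$
g\big[\xi_{tt}+B^2\xi-\beta S+U(\xi-\beta Y)\big].
$$

By (15) and (16), everything except $\varepsilon\beta G$ is $O(g)$ in $L^1([0,t_1];L^2)$. The definition of $\Sigma$ and the identity $\langle\dot e,e\rangle=0$ give $\langle G,e\rangle=0$.

Equation (9) implies

$$
\frac d{dt}\big[\langle u_t,\Theta\rangle-\langle u,\Theta_t\rangle\big]=-\varepsilon\langle F,\Theta\rangle-\langle u,(\partial_t^2+L)\Theta\rangle .
$$

Integrate over $[0,t_1]$. The term $\varepsilon\langle F,g\xi\rangle$ contributes $o(1)$, by (18) and the $L^1$ bound on $F$. The rest of the right side contributes $o(1)$ by (11).

At $t=t_1$ the bracket equals $z(t_1)+O(g)$, by (17). At $t=0$ the functions $g\xi$ and $g\xi_t$ are bounded in $L^2$ by (17), and tend to zero locally by (16). They therefore tend weakly to zero. Since $u(0)$ and $u_t(0)$ converge strongly,

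$$
z(t_1)=\beta(0)z(0)+o(1).
$$

Taking moduli and using (13) and (4), we obtain

$$
J^g_n(\tau_1)\to J_n(0)\exp\Big(-2\int_0^{\tau_1}\Gamma_n(\bar q)\,d\tau\Big). \tag{21}
$$

**Step 5: identification of the limit.** Equations (10), (12) and (21) show that $\bar q$ solves the reduced equations on every initial interval on which it is admissible.

Suppose that $\bar q=q_*$ on $[0,\tau']$, where $0\le\tau'<\bar T$. The velocities agree at $\tau'$. If $q_*(\tau')$ lies on a wall, both paths therefore cross it to the same side. Condition (N) is open for the surviving modes. Hence $\bar q$ is admissible slightly beyond $\tau'$.

The equations for the surviving modes are smooth there, so uniqueness extends the equality $\bar q=q_*$. It thus holds on $[0,\bar T)$. Since $\dot q$ is bounded, $q$ cannot then reach $\partial\mathcal K$ for small $g$, and $T_g=T$. The bound on $\ddot q$ extends the convergence to $\tau=T$, and Steps 2–4 apply there too. The limit does not depend on the subsequence. ∎

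## V. Spectral wall or dissipative stop

We now excite one Feshbach mode with a regular wall at $s_w$. The initial data are $s_0<s_w$, $\dot s(0)=v>0$ and $J(0)=J_0>0$. We assume that $\omega'>0$ and $\Gamma>0$ on $[s_0,s_w)$, which is automatic for $s_0$ near $s_w$. Let $R_\pm$ be the maximum and minimum of $R$ on $[s_0,s_w]$, and put

$$
\Delta=m_1-\omega(s_0).
$$

With $p=\dot s$ and the notation (6), system (1) becomes

$$
\dot d=-p,\qquad\dot p=-k_1Jd,\qquad\dot J=-k_2Jd . \tag{22}
$$

We extend $k_1,k_2$ smoothly to $d<0$. There are three kinds of trajectory.

- A *reflected* trajectory reaches $p=0$ before the wall.
- A *transmitted* trajectory reaches the wall in finite time. It does so with $p>0$, since $d=p=0$ is a line of rest points.
- Any other trajectory is *critical*.

Along a critical trajectory $p\to0$, $s\to s_\infty\le s_w$ and $J\to J_\infty$, all monotonically, and $J_\infty\,\omega'(s_\infty)=0$.

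At fixed $J_0$, the reflected and the transmitted velocities form disjoint open sets. The first contains all small $v$, and the second contains all $v>\sqrt{2J_0\Delta}$. A critical velocity therefore always exists. The question is where its trajectory ends.

**Theorem 2.** *There is a critical action $J_c$, satisfying*

$$
\frac{\Delta}{R_+^2}\le J_c\le\frac{\Delta}{R_-^2}, \tag{23}
$$

*with the following properties.*

*(i) If $J_0>J_c$, there is a velocity for which $s\to s_w$ exponentially and $J_\infty>0$.*

*(ii) If $J_0<J_c$, no trajectory comes to rest on the wall. Every critical trajectory has $s_\infty<s_w$ and $J_\infty=0$, and it satisfies*

$$
R_-J_0\le v\le R_+J_0,\qquad R_-^2J_0\le\omega(s_\infty)-\omega(s_0)\le R_+^2J_0 .
$$

*Proof.* Along a critical trajectory, $dp=R\,dJ$ and $d\omega=-(p/J)\,dp$. Integrating from any time to infinity gives

$$
R_-(J-J_\infty)\le p\le R_+(J-J_\infty), \tag{24}
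$$

$$
R_-^2\,h\le\omega(s_\infty)-\omega(s)\le R_+^2\,h,\qquad h=J-J_\infty-J_\infty\ln\frac J{J_\infty}. \tag{25}
$$

Here $h\le J$, and $h=J$ when $J_\infty=0$.

The rest points $(d,p,J)=(0,0,J_\infty)$ with $J_\infty>0$ have eigenvalues $0$ and $\pm\sqrt{k_1J_\infty}$. They form a normally hyperbolic line. By the stable manifold theorem [19], the orbits tending to one such point form a curve that depends continuously on $J_\infty$, and they converge exponentially.

Follow the branch with $d,p>0$ backwards in time. The velocity $p$ increases, so the branch reaches $s_0$ transversally in finite time. Its action there is a continuous function $J_0(J_\infty)>J_\infty$. The range of this function is an interval unbounded above. We define $J_c$ as its infimum, which proves (i).

On these trajectories, (25) gives $\Delta\le R_+^2J_0$, which is the lower bound in (23). It also gives $h\le\Delta/R_-^2$ at $s_0$. Since $J_\infty\ln(J_0/J_\infty)\le J_0/\mathrm e$, the action $J_0$ stays bounded as $J_\infty\to0$. Hence $J_0-h\to0$, and the upper bound follows.

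To prove (ii) we must also exclude *marginal* trajectories, for which $s_\infty=s_w$ and $J_\infty=0$. We show that there is exactly one, and that its initial action is at least $J_c$.

On a marginal trajectory, apply (24) and (25) with the extrema of $R$ taken over the shrinking interval $[s,s_w]$. Since $m_1-\omega\sim k_1d^2/2$, we find

$$
\hat p=\frac p{d^2}\to\frac{k_2}2,\qquad\hat J=\frac J{d^2}\to\frac{k_2^2}{2k_1},
$$

with $k_1,k_2$ evaluated at the wall. In the variables $(d,\hat p,\hat J)$, the vector field (22) divided by $d$ is

$$
\big(-d\,\hat p,\ \ 2\hat p^2-k_1\hat J,\ \ \hat J(2\hat p-k_2)\big).
$$

The limit just found is a rest point with eigenvalues $-k_2/2,\ k_2,\ k_2$. Its stable manifold is a curve transverse to $d=0$. There is therefore at most one marginal trajectory.

Now let $J_\infty\to0$ in the family constructed above. The initial data $(v,J_0)$ are bounded, so a subsequence converges. The limiting solution has $d,p\ge0$ at all times, so it is critical. It inherits $R_-J\le p$ and $m_1-\omega\le R_+^2J$ from (24) and (25). Since $p\to0$, it is marginal, and by construction its initial action is at least $J_c$.

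For $J_0<J_c$, every critical trajectory thus has $s_\infty<s_w$, and hence $J_\infty=0$. The bounds in (ii) are (24) and (25) at $\tau=0$. ∎

Suppose that (N) holds on $[s_0,s_w]$ and that this interval contains no other wall. By the Proposition, this is so in model (2) for $s_0$ near $s_w$. The critical trajectories are then admissible for every $T$, and Theorem 1 transfers the dichotomy to the field theory. At the velocities in (i) and (ii), the modulus, velocity and action of the nonlinear solution satisfy

$$
\lim_{\tau\to\infty}\ \lim_{g\to0}\ (s,\dot s,J^g)=
\begin{cases}
(s_w,0,J_\infty)\ \text{ with }J_\infty>0, & J_0>J_c,\\[1mm]
(s_\infty,0,0)\ \text{ with }s_\infty<s_w, & J_0<J_c .
\end{cases}
$$

In the first case, for small enough $g$, the soliton stays near the wall, still excited, for arbitrarily many initial lifetimes of the resonance. In the second case, tuning $v$ with $g$ within a bounded range does not restore the wall, because (7) allows $o(\varepsilon)$ corrections.

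The bounds (23) become sharp as $s_0\to s_w$. With $J_0=\omega A^2/2$ and (6), they give the critical amplitude

$$
A_c=\frac{2\,\Gamma(s_0)}{|\kappa'(s_w)|}\,\big[1+O(s_w-s_0)\big]. \tag{26}
$$

The physical amplitude and decay constant both carry a factor $g^2$, so (26) has the same form in physical units.

The critical velocity changes its scaling between the two regimes. Below $A_c$ it is of order $A^2$, by (ii). For a trajectory ending on the wall, $v^2/2=\int J\,d\omega$ lies between $J_\infty\Delta$ and $J_0\Delta$, while $J_0-J_\infty\le v/R_-$. Hence $v\sim\sqrt{2J_0\Delta}$ as $J_0\to\infty$, which is linear in $A$.

We add two comparisons with published numerics, which are not part of the proof. First, for a $\phi^4$ kink of mass $4/3$ with a normalized mode, $\omega=\sqrt3$ and $m_1=2$, the linear law gives an amplitude $1.695$ times the kink velocity. The ratio measured in [6] is $1.70$.

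Second, consider the tenth mode in [12], where $A=0.25$, $\omega^2=3.14$ and $s_w-s_0\approx\sqrt{4/3}\,(8.5-5.66)$. Replacing $\omega'$ by its mean and $\Gamma$ by a constant, the criterion $J_0>\Delta/R^2$ becomes

$$
\Gamma<\frac{\sqrt{J_0\Delta}}{2(s_w-s_0)}\approx0.017 .
$$

The decay constants reported there are of order $10^{-2}$. This suggests that those simulations lie near the transition, which would explain why walls appeared for $n=10,11$ and dissipative stopping for $n=9$.

## VI. Conclusions

For weakly coupled channels, we have derived the mode-generated force, the spectral wall and the dissipative stopping observed in [12] from the nonlinear field equations. The last two are the two regimes of the single system (1).

The conclusion of [12] that the wall is unaffected by the decay needs a qualification. When the wall exists, its position is indeed fixed by the spectral flow alone. It exists only above a critical amplitude, because the resonance has only a finite impulse, $\int R\,dJ$, to deliver before it has decayed.

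Theorem 1 concerns the limit $g\to0$ on times of order $g^{-2}$. It gives no rate of convergence and does not describe $t\to\infty$ at fixed $g$. It also excludes level crossings and the emergence of new modes from the continuum. The particular model simulated in [12] has no small coupling, so there (1) remains an approximation, of the same order as the decay constants computed in that paper.

Monopoles have long-range fields, which our assumptions exclude. Our results suggest that a search for their spectral walls should compute $\Gamma$ along with $\omega$ over the moduli space, since the ratio $\omega'/2\Gamma$ sets the amplitude required.
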